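\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\sw}{\mathsf{w}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Joule Heating and Thermalization of Interacting Fermions in Diluted Disordered Media}
\author{Claude}
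\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study isolated lattice fermions in a disordered medium with an arbitrarily small density of vacancies. We construct one random charge--conserving interaction $\Psi$, arbitrarily weak and exponentially decaying if $d\geq2$ (subexponentially if $d=1$), with the following property. For \emph{every} finite--range model $\Phi$ on the non--vacant sites and \emph{every} $\lambda\neq0$, the system $\Phi+\lambda\Psi$ obeys Boltzmann's ergodic hypothesis: all its homogeneous stationary states are mixtures of thermal equilibrium states. Moreover, each homogeneous state approaches these mixtures outside a set of times of density zero. Nothing is assumed on the temperature or on the strength of the disorder and of the interaction. Joule's effect follows for electric pulses of any strength: the current dies out and the work ends up as thermal energy. The proof combines a positive commutator estimate in the Wiener chaos of the disorder with an entropy bound on the chaos degree.
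\end{abstract}

\tableofcontents

\section{Introduction}

Bru, de Siqueira Pedra and Hertling derived in \cite{BPH} the laws of Ohm and Joule for free lattice fermions in a random potential, to leading order in the electric field. From these laws they obtained an AC--conductivity measure analogous to that of Klein, Lenoble and M\"uller \cite{KLM}. The theory was extended to interacting fermions in \cite{BP1}. In these works, heat is the energy that a pulse leaves in the system. It is non--negative because equilibrium states are passive \cite{PW}.

Joule's effect says more. In a resistor the current dies out once the field is off, and the absorbed energy becomes the thermal energy of a new equilibrium state. Passivity does not imply this. Free fermions, for instance, have many non--thermal stationary states, one for each function $0\leq f\leq1$ of the one--particle Hamiltonian.

The missing ingredient is Boltzmann's \emph{ergodic hypothesis}: the homogeneous stationary states of the infinite system are mixtures of equilibrium states. Nachtergaele and Yau \cite{NY} assume it in their derivation of the Euler equations. Jak\v{s}i\'c, Pillet, Tauber and Szczepanek \cite{JPT,JPS} have formulated the associated problem of approach to equilibrium and established its structural properties. In finite volume, thermalization is known for special or typical initial states under non--degeneracy conditions \cite{MAMW,PC,ST}, with the time sent to infinity before the volume. On the other hand, the hypothesis is expected to fail for integrable and for many--body localized models \cite{Im}.

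We prove that one fixed, arbitrarily weak, short--range random perturbation removes all such obstructions at once, provided the medium contains some vacancies. Let each site of $\mathbb{Z}^d$ be vacant with a probability $p>0$ as small as we like. A vacant site carries an orbital that is decoupled from the others. A typical Hamiltonian covered by our results is
\begin{equation}\label{example}
\sum_{x,y}{}'\,\langle\mathfrak{e}_x,(\Delta_{\mathrm d}+\lambda_0V)\mathfrak{e}_y\rangle\,a_x^*a_y
+U\sum_{|x-y|=1}{}\!\!'\;a_x^*a_x\,a_y^*a_y+\lambda\sum_{x,r}\Psi_{r,x}\ .
\end{equation}
The primed sums run over non--vacant sites, $\Delta_{\mathrm d}+\lambda_0V$ is the Anderson Hamiltonian of \cite{BPH}, and $\Psi_{r,x}$ acts in the cube of radius $r$ around $x$ and depends only on the disorder in that cube. For $d\geq2$ one may require $\|\Psi_{r,x}\|\leq\ee^{-r}$. With the same $\Psi$, the ergodic hypothesis holds for all $\lambda_0$, $U$ and $\lambda\neq0$. It still holds if the first two sums are replaced by any other finite--range model on the non--vacant sites. The system is closed, has one orbital per site, and is subject to no time--dependent noise.

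The vacancies enter as follows. The configurations of some of the vacancies in a large cube $B$ provide a ladder of energies with exponentially small spacing. This ladder can absorb any energy mismatch, whatever the spectrum of the rest of the system may be. A Gaussian random matrix couples the non--thermal states of $B$ to the much more numerous thermal ones, and moves the system on the ladder. We regard wave functions as functions of the Gaussian variables and let $\cN$ be their polynomial degree. Two estimates are then played against each other.
\begin{itemize}
\item A positive commutator shows that $\cN$ must become large if $B$ remains non--thermal for a long time.
\item Each unit of $\cN$ costs an entropy of order $|B|$. As the entropy per site is at most $\log2$, the mean degree per cube stays bounded.
\end{itemize}
Hence no state can keep a positive fraction of the cubes out of equilibrium. We use this on a sparse sequence of scales.

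Several ideas are borrowed. That stability under local perturbations singles out equilibrium goes back to Haag, Kastler and Trych--Pohlmeyer \cite{HKT}. Our commutator is modelled on return to equilibrium for open systems \cite{JP,Me} and on input--output theory \cite{GC}. Replacing a random matrix by free creation operators is Voiculescu's idea \cite{Vo}, and our version resembles the path recording of \cite{MH}. The non--thermal subspaces are defined by universal coding, in the spirit of \cite{JHHH}. The admissible decay, $\exp(-o(r^d))$, is the one for which De Roeck and Huveneers \cite{DH} argued that many--body localization is unstable.

The main results are Theorem \ref{main} (ergodic hypothesis), Corollary \ref{eigen} (eigenstates) and Theorem \ref{joule} (Joule's effect). The plan is as follows:
\begin{itemize}
\item Section \ref{setup} defines the models, the states and thermal equilibrium.
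\item Section \ref{ergodic} states the ergodic hypothesis and reduces it to two propositions.
\item Section \ref{sectjoule} draws the consequences for electric currents.
\item Section \ref{tech} constructs $\Psi$ and proves the two propositions.
\end{itemize}

\begin{remark}[Scope]\mbox{}\newline
The perturbation is constructed for the purpose and contains many--body terms. We do not treat a purely two--body interaction, nor media without vacancies. We obtain no rate of convergence, and we do not show that the limiting mixture has a single temperature. Our statements concern long times at fixed field strength. They do not imply that the linear DC--conductivity is finite.
\end{remark}

\begin{notation}[Constants]\mbox{}\newline
The letter $D$ stands for a finite positive constant whose value may change from line to line. We write $D_k$ if it may depend on the step $k$ of the construction. It never depends on the length $\ell$ chosen at that step.
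\end{notation}

\section{Setup of the Problem}\label{setup}

\subsection{Diluted Random Media}

Let $d\in\mathbb{N}$, $\Lambda_r:=\{x\in\mathbb{Z}^d:|x|_\infty\leq r\}$ and $p\in(0,1/4]$. Every site carries i.i.d. data $\omega(x)$, made of the following independent variables:
\begin{itemize}
\item A potential $V(x)\in[-1,1]$ with any fixed law.
\item A \emph{level} in $\mathbb{N}_0$, equal to $k\geq1$ with probability $p_k:=2^{-k}p$. The sites of non--zero level are the \emph{vacancies}.
\item Variables used only by the perturbation. One is $v(x)$, which is zero with probability $1/2$ and otherwise uniform in $[-1,1]$. For each $k\geq1$ there are also a uniform variable $u_k(x)\in[0,1]$ and a sequence of standard Gaussian variables, said to be of level $k$.
\end{itemize}
We denote the probability space by $\Omega$, the expectation by $\E$, and the shifted configuration by $\omega_x:=\omega(x+\cdot)$. The $\sigma$--algebra $\mathfrak{A}_k$ is generated by all the data except the $u_j$ and the Gaussian variables of levels $j\geq k$.

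\subsection{Interactions and Dynamics}

Let $\mathcal{U}$ be the CAR algebra generated by $a_x$, $x\in\mathbb{Z}^d$, with local algebras $\mathcal{U}_\Lambda$, number operators $N_\Lambda$ and translations $\chi_x$. For a random observable $A:\Omega\to\mathcal{U}$ we set $A_x(\omega):=\chi_x(A(\omega_x))$.

An \emph{interaction} is a sequence $\Theta=(\Theta_r)_{r\geq0}$ of self--adjoint random elements $\Theta_r\in\mathcal{U}_{\Lambda_r}$. We require that $\Theta_r$ commutes with $N_{\Lambda_r}$, that it depends only on the data in $\Lambda_r$, and that $\sup_\omega\|\Theta_r\|$ decays faster than any power of $r$. The local Hamiltonians are
\[
H_\Lambda:=\sum_{x+\Lambda_r\subset\Lambda}\Theta_{r,x}\ .
\]
By Lieb--Robinson bounds \cite{HK,BP2}, the local dynamics $\tau_t^\Lambda$ converge strongly to a dynamics $\tau_t$ on $\mathcal{U}$, uniformly in $\omega$ and in bounded $t$.

\begin{definition}[Diluted finite--range models]\label{host}\mbox{}\newline
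An interaction $\Phi$ is a diluted model if it has only one term $\varphi=\Phi_r$, for some $r$, and:
\begin{itemize}
\item[(i)] $\varphi$ belongs to the algebra of the non--vacant sites of $\Lambda_r$;
\item[(ii)] $\varphi$ depends only on the potential and on the set of vacancies, and is Lipschitz in the potential.
\end{itemize}
\end{definition}

\noindent The first two sums of (\ref{example}) form a diluted model. Regarding $\varphi$ as a term of larger radius only changes boundary terms in $H_\Lambda$, and we do so freely.

\begin{definition}[Envelopes]\mbox{}\newline
An envelope is a sequence of numbers $w_r>0$, $r\geq0$, that decays faster than any power of $r$ and satisfies $\log(1/w_r)=o(r^d)$.
\end{definition}

\noindent Examples are $w_r=\delta\ee^{-\kappa r^\gamma}$ with $\delta,\kappa>0$ and $0<\gamma<d$.

\subsection{Homogeneous States and Thermal Equilibrium}

A \emph{random state} is a weak$^*$--measurable family $\rho=(\rho_\omega)$ of even states on $\mathcal{U}$. We write
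\[
\rho[A]:=\E\,\rho_\omega(A(\omega))\ ,\qquad A\in L^1(\Omega;\mathcal{U})\ .
\]
These functionals make the set of random states compact and metrizable. A random state is \emph{homogeneous} if $\rho[A_x]=\rho[A]$ for all $A$ and $x$. Homogeneous states form a compact convex set, whose extreme points are called \emph{ergodic}. We put $\rho_t:=\rho\circ\tau_t$ and call $\rho$ \emph{stationary} if $\rho_t=\rho$ for all $t$.

The energy, particle and entropy densities of a homogeneous state are
\[
\fe(\rho):=\sum_r\rho[\Theta_r]\ ,\qquad \fn(\rho):=\rho[a_0^*a_0]\ ,\qquad
\fs(\rho):=\inf_r\frac{\E\,S(\rho_\omega|_{\Lambda_r})}{|\Lambda_r|}\ ,
\]
where $S$ is the von Neumann entropy. The infimum is also a limit, by subadditivity \cite{AM}. The functional $\fs$ is concave, while $\fe$ and $\fn$ are continuous, affine and conserved in time. We define equilibrium by the Gibbs variational principle.

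\begin{definition}[Equilibrium and thermal states]\label{equil}\mbox{}\newline
A homogeneous state is an equilibrium state if it maximizes $c\,\fs-\beta\fe-\beta'\fn$ among homogeneous states, for some $c\in\{0,1\}$ and $\beta,\beta'\in\mathbb{R}$, not all zero. It is thermal if it is the barycenter of a probability measure carried by equilibrium states.
\end{definition}

\noindent The value $c=1$ gives the grand--canonical states at inverse temperature $\beta\in\mathbb{R}$, and $c=0$ gives ground states. The latter concern only the boundary of the convex set
\[
\mathcal{D}:=\{(\fe(\rho),\fn(\rho)):\rho\text{ homogeneous}\}\subset\mathbb{R}^2\ ,
\]
which has non--empty interior for our models (Remark \ref{interior}).

\section{Ergodic Hypothesis From Weak Random Couplings}\label{ergodic}

\begin{theorem}[Ergodic hypothesis and approach to equilibrium]\label{main}\mbox{}\newline
Let $d\in\mathbb{N}$, $p\in(0,1/4]$, and let $w$ be an envelope. There is an interaction $\Psi$ with $\sup_\omega\|\Psi_r\|\leq w_r$ for all $r$ such that, for every diluted model $\Phi$ and every real $\lambda\neq0$, the interaction $\Theta=\Phi+\lambda\Psi$ has the following properties.\newline
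\emph{(i)} Every stationary homogeneous state is thermal. If it is ergodic, it is an equilibrium state.\newline
\emph{(ii)} For every open set $\mathcal{O}$ of homogeneous states that contains all thermal states,
\[
\lim_{T\to\infty}\ \sup_{\rho\ \mathrm{homogeneous}}\ \frac1T\,\big|\{t\in[0,T]:\rho_t\notin\mathcal{O}\}\big|=0\ .
\]
\end{theorem}

\begin{proof}
The interaction $\Psi$ is defined in Section \ref{construction}. For $\lambda=1$, Proposition \ref{occupation} provides bounded random observables $F_k\geq0$ and times $T_k$ such that, for all large $k$ and all homogeneous $\rho$,
\begin{equation}\label{key}
\frac1{T_k}\int_0^{T_k}\rho_t[F_k]\,\dd t\leq\frac1k\ .
\end{equation}
By Proposition \ref{entropy}, an ergodic state with $\liminf_k\rho[F_k]=0$ is an equilibrium state. Both facts extend to all $\lambda\neq0$. Indeed, $\Theta=\lambda(\lambda^{-1}\Phi+\Psi)$, equilibrium states are unchanged by the factor $\lambda$, and (\ref{key}) applied to $\rho_{-T_k}$ is the same bound for negative times.

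Let $\rho$ be homogeneous with $\liminf_k\rho[F_k]=0$. By Choquet's theorem it is the barycenter of a measure on ergodic states. By Fatou's lemma almost all of these satisfy the same condition. Thus $\rho$ is thermal. Together with (\ref{key}) this proves (i).

For (ii), take homogeneous states $\rho^{(n)}$ and times $t_n\to\infty$. Let $\mathfrak{m}$ be a weak limit of the laws of $\rho^{(n)}_t$, with $t$ uniform in $[0,t_n]$. Applying (\ref{key}) on consecutive time intervals gives $\int\rho[F_k]\,\dd\mathfrak{m}(\rho)\leq1/k$. By Fatou's lemma, $\mathfrak{m}$ is carried by thermal states. It therefore vanishes on the closed complement of $\mathcal{O}$, and (ii) follows from the portmanteau theorem.
\end{proof}

The theorem also constrains \emph{all} eigenstates of large finite systems. If $\psi^{(l)}$, $l\in\mathbb{N}$, are random states, we define their space averages by
\begin{equation}\label{spaceav}
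\bar\psi^{(l)}[A]:=|\Lambda_l|^{-1}\sum_{x\in\Lambda_l}\psi^{(l)}[A_x]\ .
\end{equation}

\begin{corollary}[Eigenstates]\label{eigen}\mbox{}\newline
Let $\Theta$ be as in Theorem \ref{main}. Choose measurably, for each $l$ and $\omega$, any joint eigenstate $\psi^{(l)}_\omega$ of $H_{\Lambda_l}$ and $N_{\Lambda_l}$, extended by the vacuum outside $\Lambda_l$. Then every limit point of $\bar\psi^{(l)}$, as $l\to\infty$, is thermal.
\end{corollary}

\begin{proof}
Limit points are homogeneous. For bounded local $A$, the norm of $\tau_t(A_x)-\tau_t^{\Lambda_l}(A_x)$ is uniformly small when $x$ is far from the boundary of $\Lambda_l$. Hence limit points are stationary, and Theorem \ref{main} (i) applies.
\end{proof}

\section{Joule's Law Beyond Linear Response}\label{sectjoule}

\subsection{Current Densities}

Fix a unit vector $\vec w\in\mathbb{R}^d$ and let $X_r:=\sum_{x\in\Lambda_r}(\vec w\cdot x)\,a_x^*a_x$. The current observable and the current density in the direction $\vec w$ are
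\[
J:=\sum_r i[\Theta_r,X_r]\ ,\qquad \fj(\rho):=\rho[J]\ .
\]
They include the current carried by the perturbation. The following is Bloch's theorem, with its usual proof \cite{Bo}.

\begin{lemma}[Absence of thermal currents]\label{bloch}\mbox{}\newline
Every thermal state has $\fj(\rho)=0$.
\end{lemma}

\begin{proof}
Since $\fj$ is continuous and affine, we may assume that $\rho$ is an equilibrium state. Averaging over the gauge group preserves $\fe,\fn,\fj$ and does not lower $\fs$, so we may also assume that $\rho$ is gauge invariant. Let $\gamma_s(a_x^*):=\ee^{is\vec w\cdot x}a_x^*$. Then $\rho\circ\gamma_s$ is homogeneous, has the same $\fs$ and $\fn$ as $\rho$, and
\[
\partial_s\,\fe(\rho\circ\gamma_s)|_{s=0}=-\fj(\rho)\ .
\]
If $\beta\neq0$, this derivative vanishes because $\rho$ is a maximizer. If $\beta=0$, the maximizer is unique: it is a product state, possibly the empty or the full one. Then $\rho\circ\gamma_s=\rho$.
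\end{proof}

\subsection{Electric Pulses of Arbitrary Strength}

A space--homogeneous pulse is given in the Weyl gauge by a function $\mathcal{A}\in C_0^\infty(\mathbb{R};\mathbb{R})$. It replaces each $\Theta_r$ by $\ee^{i\mathcal{A}_tX_r}\Theta_r\ee^{-i\mathcal{A}_tX_r}$. The resulting non--autonomous dynamics \cite{BP2} preserves homogeneity and the particle density. Let $\rho$ be the state before the pulse, for instance an equilibrium state, and $\rho'$ the state at its end. The work per unit volume is $\mathbf{Q}:=\fe(\rho')-\fe(\rho)$.

\begin{theorem}[Joule's effect]\label{joule}\mbox{}\newline
Let $\Theta$ be as in Theorem \ref{main}.\newline
\emph{(J)} Decay of currents: uniformly in the pulse and in the homogeneous state $\rho$,
\[
\lim_{T\to\infty}\frac1T\int_0^T|\fj(\rho'_t)|\,\dd t=0\ .
\]
\emph{(Q)} Conversion of work into heat: let $\mathcal{O}$ be an open set containing all thermal states with energy density $\fe(\rho)+\mathbf{Q}$ and particle density $\fn(\rho)$. Then $\rho'_t\in\mathcal{O}$ for all $t\geq0$ outside a set of density zero.\newline
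\emph{(P)} Absence of persistent currents, in any state whatsoever:
\[
\lim_{T\to\infty}\ \limsup_{l\to\infty}\ \E\,\Big\|\frac1{T|\Lambda_l|}\int_0^T\sum_{x\in\Lambda_l}\tau_t(J_x)\,\dd t\Big\|=0\ .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{bloch}, Theorem \ref{main} (ii) applies to $\mathcal{O}=\{|\fj|<\delta\}$ for every $\delta>0$. This proves (J), for arbitrary homogeneous $\rho'$.

For (Q), the measures $\mathfrak{m}$ in the proof of Theorem \ref{main} are carried by thermal states and also by the closed set on which $\fe$ and $\fn$ take their conserved values.

The operator in (P) is even and self--adjoint, and its tracial expectation is zero. Its norm is thus at most the top of its spectrum minus the bottom. Choose random states that almost attain the top, or the bottom, and take a limit point of their space averages (\ref{spaceav}). This bounds the $\limsup$ by $2\sup_\rho T^{-1}\int_0^T|\fj(\rho_t)|\,\dd t$, which tends to zero by (J).
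\end{proof}

\section{Technical Proofs}\label{tech}

Sections \ref{sectescape} and \ref{sectdegree} contain the two competing estimates described in the introduction. Both concern finite random matrices. We define $\Psi$ in Section \ref{construction}, prove (\ref{key}) in Section \ref{sectocc}, and deduce maximality of the entropy in Section \ref{sectentropy}.

Given finitely many independent standard Gaussian variables $x_\mu$, we identify their $L^2$--space with a bosonic Fock space. Thus $x_\mu=b_\mu+b_\mu^*$ with $b_\mu=\partial/\partial x_\mu$, and the degree is $\cN:=\sum_\mu b_\mu^*b_\mu$. For normalized vectors $\psi_t$ we write
\[
\langle Y\rangle_t:=\langle\psi_t,Y\psi_t\rangle\ ,\qquad \Av\langle Y\rangle:=\frac1T\int_0^T\langle Y\rangle_t\,\dd t\ .
\]

\subsection{Positive Commutator for an Energy Ladder}\label{sectescape}

Fix a smooth function $g:\mathbb{R}\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-2/3,2/3]$. We consider the following finite--dimensional data.
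\begin{itemize}
\item A \emph{register} $\mathfrak{R}$ with an orthonormal basis $\{|e\rangle\}$ and a diagonal Hamiltonian $h$. Some $n\geq6$ basis vectors $|j\rangle$, $j=0,\dots,n-1$, form the \emph{ladder}. They satisfy $|\langle j|h|j\rangle-y_j|\leq1/n$, where $y_j:=-1+2j/n$.
\item A Hilbert space $\mathcal{H}'$ with an \emph{arbitrary} Hamiltonian $H'$.
\item An index set $\mathcal{I}$, split into classes $\mathcal{I}_1,\dots,\mathcal{I}_{N_*}$, and operators $C_I$ on $\mathcal{H}'\otimes\mathfrak{R}$, $I\in\mathcal{I}$. Each $C_I$ is an operator on $\mathcal{H}'$ times a diagonal operator on $\mathfrak{R}$ that is constant on the ladder. We assume $\Pi_i:=\sum_{I\in\mathcal{I}_i}C_I^*C_I\leq1$ for every $i$.
\end{itemize}
For $\mu=(j,I,e)$ and $\varepsilon\in(0,1]$ let
\begin{equation}\label{Emu}
E_\mu:=\frac{g(y_j)}{\sqrt{nN_*}}\,|j\rangle\langle e|\,C_I\ ,\qquad
H:=H'+h+\varepsilon\sum_\mu x_\mu(E_\mu+E_\mu^*)\ .
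\end{equation}
Then $\sum_\mu E_\mu^*E_\mu\leq1$. We assume that $\sum_\mu E_\mu E_\mu^*\leq\zeta\leq1$ and put $\vartheta:=(\zeta+1/n)^{1/2}$.

The class $\mathcal{I}_i$ is called \emph{$\theta$--resonant} if there are real numbers $q_I$ such that, with $|Y|^2:=Y^*Y$,
\begin{equation}\label{resonant}
\sum_{I\in\mathcal{I}_i}\big|[C_I,H']+q_IC_I\big|^2\leq\theta^2\ ,\qquad
\sum_{I\in\mathcal{I}_i}C_I^*\,\one\big(|h-q_I|\leq\tfrac12\big)\,C_I\geq\frac{\Pi_i}{601}\ .
\end{equation}

\begin{lemma}[Growth of the degree]\label{escape}\mbox{}\newline
Let $\mathcal{I}_i$ be $\theta$--resonant and $T\geq\varepsilon^{-2}$. Let $\psi_t=\ee^{-itH}\psi_0$, where $\psi_0$ is a normalized $\mathcal{H}'\otimes\mathfrak{R}$--valued function of $(x_\mu)$ with bounded derivatives of all orders. Then
\[
\Av\langle\Pi_i\rangle\leq D_0\theta+D_0N_*\Big(\sqrt\varepsilon+\frac{1+\langle\cN\rangle_0+\langle\cN\rangle_T}{\varepsilon^2T}+\frac{\vartheta}{\varepsilon^2}\Av\langle(\cN+1)^2\rangle\Big)\ ,
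\]
where $D_0$ depends only on $g$.
\end{lemma}

\begin{proof}
Let $\mathfrak{h}$ be the tensor product of the Fock space with $\mathcal{H}'\otimes\mathfrak{R}$. We call an operator \emph{negligible} if it changes $\cN$ by at most two and has norm at most $D\vartheta(m+1)^2$ on $\{\cN=m\}$. The signs $\simeq$ and $\gtrsim$ mean equality and inequality up to negligible operators. Their time--averaged expectations are bounded by $D\varsigma$, where
\[
\varsigma:=\vartheta\Av\langle(\cN+1)^2\rangle\ .
\]
A function $u$ on $[-1,1]$ is identified with the vector $(n^{-1/2}u(y_j))_j\in\mathbb{C}^n$. The constant function $1$ is denoted by $f$.

\smallskip\noindent\emph{Step 1: a partial isometry.}
Let $\cN_j:=\sum_{I,e}b_{jIe}^*b_{jIe}$. On $\hat{\mathfrak{h}}:=\mathbb{C}^n\otimes\mathbb{C}^{\mathcal{I}}\otimes\mathfrak{h}$ define a projection by $(\mathcal{P}\xi)_{jI}:=\one(\cN_j=0)\xi_{jI}$. Define maps from $\hat{\mathfrak{h}}$ to $\mathfrak{h}$ by
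\[
R_0\xi:=\sum_{j,I,e}b_{jIe}^*\,|j\rangle\langle e|\,\xi_{jI}\ ,\qquad R:=R_0\mathcal{P}\ .
\]
Terms with different $j$ are orthogonal. The canonical commutation relations therefore give
\[
\|R_0\xi\|^2\leq\sum_{j,I}\|(\cN_j+1)^{1/2}\xi_{jI}\|^2\ ,
\]
with equality if $\mathcal{P}\xi=\xi$. Hence $R^*R=\mathcal{P}$.

Let $C:\mathfrak{h}\to\mathbb{C}^{\mathcal{I}}\otimes\mathfrak{h}$ be the column $(N_*^{-1/2}C_I)_I$, and $Y:=g\otimes C:\mathfrak{h}\to\hat{\mathfrak{h}}$. Then
\[
\sum_\mu x_\mu E_\mu=R_0Y+\sum_\mu b_\mu E_\mu\ .
\]
By the Cauchy--Schwarz inequality, the last sum has norm at most $(\zeta m)^{1/2}$ on $\{\cN=m\}$. Since $\sum_j\cN_j=\cN$, on the same subspace we have
\begin{equation}\label{loops}
\|(1-\mathcal{P})Y\|^2\leq m/n\ ,\qquad \|R_0(1-\mathcal{P})Y\|^2\leq2m/n\ .
\end{equation}
We change $h$ by at most $1/n$, so that $h|j\rangle=y_j|j\rangle$, and put $H_0:=H'+h$. Then $H$ differs from
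\[
\tilde H:=H_0+\varepsilon(RY+Y^*R^*)
\]
by an operator of norm at most $D\vartheta(m+1)^{1/2}$ on $\{\cN=m\}$. All conjugate operators below have norm at most $D(m+1)$ there. So in their commutators we may replace $H$ by $\tilde H$, up to negligible terms. With $\hat y:=\mathrm{diag}(y_j)$ we also have
\begin{equation}\label{intertwine}
H_0R=R(\hat y+H')\ .
\end{equation}

\smallskip\noindent\emph{Step 2: an a priori bound.}
Let $\mathsf{a}$ be the $n\times n$ matrix with zero diagonal and
\[
\mathsf{a}_{jj'}:=\frac{-i}{n(y_j-y_{j'})}\ ,\qquad j\neq j'\ .
\]
It is self--adjoint, $\|\mathsf{a}\|\leq\pi/2$ by Hilbert's inequality, and
\begin{equation}\label{hilbert}
i[\hat y,\mathsf{a}]=ff^*-1/n\ .
\end{equation}
For a function $u$ with $|u|\leq1$ put
\[
\Gamma_u:=(u^*\otimes1)R^*\ ,\qquad A_u:=R\,u(\hat y)\,\mathsf{a}\,u(\hat y)^*R^*\ .
\]
By (\ref{intertwine}) and (\ref{hilbert}), $i[H,A_u]\gtrsim\Gamma_u^*\Gamma_u-D\varepsilon$. Since $\|A_u\|\leq2$ and $T\geq\varepsilon^{-2}$, integration in time gives $\Av\langle\Gamma_u^*\Gamma_u\rangle\leq D(\varepsilon+\varsigma)$. Consequently
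\begin{equation}\label{apriori}
\frac1T\int_0^T\|\Gamma_u\psi_t\|\,\dd t\leq D\big(\varepsilon^{1/2}+\varepsilon^{-1/2}\varsigma\big)\ .
\end{equation}

\smallskip\noindent\emph{Step 3: the conjugate operator.}
Let $\one_*$ be the projection of $\mathbb{C}^{\mathcal{I}}$ onto the resonant class, and $\tilde C:=\one_*C$. Since $R^*$ lowers $\cN$ by one, the formula
\[
A=R\,(\mathsf{a}\otimes\one_*+A)\,R^*
\]
defines by induction a symmetric operator that commutes with $\cN$. Its norm on $\{\cN=m\}$ is at most $\pi m/2$. It acts trivially on $\mathcal{H}'$ and is supported on the ladder. Hence it commutes with $H'$ and with all $C_I$. With $\Gamma:=\one_*\Gamma_f$, Equations (\ref{intertwine}) and (\ref{hilbert}) give
\begin{equation}\label{c1}
i[H_0,A]\simeq\Gamma^*\Gamma\ .
\end{equation}
Next, $AR=R(\mathsf{a}\otimes\one_*+A)\mathcal{P}$. By (\ref{loops}) this implies $[A,RY]\simeq R(\mathsf{a}g\otimes\tilde C)$. Let
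\[
G(y):=\frac12\,\mathrm{p.v.}\!\int\frac{g(y')}{y-y'}\,\dd y'=\int\hat G(t)\,\ee^{ity}\,\dd t\ .
\]
The function $\hat G$ is a multiple of $\mathrm{sgn}(t)\hat g(t)$, so it is bounded and rapidly decreasing. Pairing the indices $j\pm m$ turns $(\mathsf{a}g)_j$ into a Riemann sum of a smooth function. This shows that $\|\mathsf{a}g+iG\|\leq D/n$ in $\mathbb{C}^n$. Therefore
\begin{equation}\label{c2}
i[\varepsilon(RY+Y^*R^*),A]\simeq-\varepsilon\big(R(G\otimes\tilde C)+\mathrm{h.c.}\big)\ .
\end{equation}

\smallskip\noindent\emph{Step 4: the corrector.}
Put $\tilde C(s):=\ee^{-isH'}\tilde C\ee^{isH_0}$ and $\tilde C_G:=\int\hat G(t)\tilde C(t)\,\dd t$. Define $Z:\mathfrak{h}\to\hat{\mathfrak{h}}$ through its components, and a second conjugate operator, by
\[
Z_j:=n^{-1/2}\int\dd t\ \hat G(t)\int_0^t\ee^{i(t-s)y_j}\,\tilde C(s)\,\dd s\ ,\qquad
A':=\varepsilon(RZ+Z^*R^*)\ .
\]
Then $\|Z\|\leq D$. Differentiating the integrand in $s$ shows that
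\[
i\big((\hat y+H')Z-ZH_0\big)=G\otimes\tilde C-f\otimes\tilde C_G\ .
\]
By (\ref{intertwine}), the first term on the right cancels (\ref{c2}). Completing the square with (\ref{c1}), we get
\begin{equation}\label{c3}
i[\tilde H,A]+i[H_0,A']\simeq\Gamma^*\Gamma-\varepsilon(\Gamma^*\tilde C_G+\tilde C_G^*\Gamma)\geq-\varepsilon^2\tilde C_G^*\tilde C_G\ .
\end{equation}
By (\ref{loops}), the remaining commutator is
\begin{equation}\label{c4}
i[\varepsilon(RY+Y^*R^*),A']\simeq\varepsilon^2(iY^*Z+\mathrm{h.c.})+\varepsilon^2\mathcal{E}\ .
\end{equation}
Here $\mathcal{E}$ is a sum of six bounded products. Each of them begins with $RY$ or $RZ$, or ends with $Y^*R^*$ or $Z^*R^*$. Now $Y^*R^*=C^*\Gamma_g$, and $Z^*R^*$ is an absolutely convergent integral of operators $\tilde C(s)^*\Gamma_u$ with $|u|=1$. So $|\Av\langle\mathcal{E}\rangle|$ obeys the bound (\ref{apriori}).

\smallskip\noindent\emph{Step 5: the golden rule.}
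Let $\Delta:=\bigoplus_{I\in\mathcal{I}_i}(h-q_I)$, which commutes with $H'$. By the first part of (\ref{resonant}) and Duhamel's formula,
\[
\|\tilde C(s)-\ee^{is\Delta}\tilde C\|\leq N_*^{-1/2}\theta|s|\ .
\]
Hence, up to errors of norm $D(\theta/N_*+1/n)$, we have $\tilde C_G^*\tilde C_G=\tilde C^*G(\Delta)^2\tilde C$ and $iY^*Z=\tilde C^*\kappa(\Delta)\tilde C$, where
\[
\kappa(y'):=\frac12\int g(y)\,\frac{G(y)-G(y')}{y-y'}\,\dd y\ .
\]
The function $\mathsf{m}(z):=\frac12\int g(y)(z-y)^{-1}\dd y$ has boundary values $G-i\pi g/2$ from the upper half--plane. By partial fractions, $\mathsf{m}(z)^2=\int g(y)G(y)(z-y)^{-1}\dd y$. The real part of this identity on the real line reads
\[
2\kappa-G^2=(\pi/2)^2g^2\ .
\]
The second part of (\ref{resonant}) gives $\tilde C^*g(\Delta)^2\tilde C\geq\Pi_i/(601N_*)$, even after the change of $h$, because $n\geq6$. Adding (\ref{c3}) and (\ref{c4}), we obtain
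\[
\frac{\langle A+A'\rangle_T-\langle A+A'\rangle_0}{T}\geq\frac{\varepsilon^2}{N_*}\Big(\frac{\Av\langle\Pi_i\rangle}{601}-D\theta\Big)-D\varepsilon^{5/2}-D\varsigma\ .
\]
Since $|\langle A+A'\rangle_t|\leq D(1+\langle\cN\rangle_t)$, the lemma follows.
\end{proof}

\subsection{Entropy Bound on the Degree}\label{sectdegree}

We now consider at most $M$ such couplings on a space of dimension $2^{|\Lambda|}$. More precisely, let
\[
H=H^{0}+\varepsilon\sum_\mu x_\mu S_\mu\ ,\qquad S_\mu:=E_\mu+E_\mu^*\ .
\]
The indices are split into at most $M$ groups. Within each group we assume $\sum E_\mu^*E_\mu\leq1$ and $\sum E_\mu E_\mu^*\leq\zeta\leq1$. The operators $H^0$ and $0\leq F\leq M$ are deterministic. Define
\[
\bar F:=\frac1T\int_0^T\ee^{itH}F\ee^{-itH}\dd t\ ,\qquad
\psi_t:=\frac{\ee^{-itH}\bar F^{|\Lambda|}}{(\E\Tr\bar F^{2|\Lambda|})^{1/2}}\ .
\]
We regard $\psi_t$ as a function of $(x_\mu)$ with values in the Hilbert--Schmidt operators, on which observables act from the left.

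\begin{lemma}[Bounded degree]\label{degree}\mbox{}\newline
Assume that $\E\|\bar F\|\geq\delta M$ for some $\delta>0$, and let $\xi:=4M\sqrt\zeta\,(2|\Lambda|+1)^2\,T^2\varepsilon^2$. Then
\[
\Av\langle F\rangle\geq\delta M/\sqrt2\qquad\text{and}\qquad
\langle\xi^{-\cN}\rangle_t\leq\ee\,(2/\delta^2)^{|\Lambda|}\ ,\quad t\in[0,T]\ .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, $\E\Tr\bar F^{2|\Lambda|}\geq(\delta M)^{2|\Lambda|}$. H\"older's inequality for the normalized trace then gives
\[
\Av\langle F\rangle=\frac{\E\Tr\bar F^{2|\Lambda|+1}}{\E\Tr\bar F^{2|\Lambda|}}
\geq\big(2^{-|\Lambda|}\,\E\Tr\bar F^{2|\Lambda|}\big)^{1/(2|\Lambda|)}\geq\frac{\delta M}{\sqrt2}\ .
\]

Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. Within one group,
\[
\Big|\sum_\mu\Tr(Y'E_\mu YE_\mu^*)\Big|\leq\Big(\sum_\mu\|Y'E_\mu\|_2^2\Big)^{1/2}\Big(\sum_\mu\|YE_\mu^*\|_2^2\Big)^{1/2}\leq\sqrt\zeta\,\|Y'\|_2\|Y\|_2\ .
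\]
The same argument bounds the map $Y\mapsto\sum E_\mu YE_\mu$ by $\zeta$. The other two terms of $\sum S_\mu YS_\mu$ are the adjoints of these two maps. Summing over the groups, the map $\mathcal{S}(Y):=\sum_\mu S_\mu YS_\mu$ has norm at most $4M\sqrt\zeta$ with respect to $\|\cdot\|_2$. For any operators $Y_0,\dots,Y_m$ it follows that
\begin{align}
\sum_{\mu_1,\dots,\mu_m}\|Y_0S_{\mu_1}Y_1\cdots S_{\mu_m}Y_m\|_2^2
&=\Tr\big(Y_0\,\mathcal{S}(Y_1\cdots\mathcal{S}(Y_mY_m^*)\cdots Y_1^*)\,Y_0^*\big)\notag\\
&\leq2^{|\Lambda|}(4M\sqrt\zeta)^m\prod_{a=0}^m\|Y_a\|^2\ .\label{words}
\end{align}

The function $\phi:=\ee^{-itH}\bar F^{|\Lambda|}$ is an average of products. Each product has $|\Lambda|$ factors $F$, and propagators of total duration at most $(2|\Lambda|+1)T$. By Duhamel's formula, the derivative $\partial_{\mu_1}\cdots\partial_{\mu_m}$ of such a product is $\varepsilon^m$ times an integral of words as in (\ref{words}), over a set of measure at most $((2|\Lambda|+1)T)^m$. The order of the indices and the operators $Y_a$ depend on the integration variables, but not on the values of the indices. Moreover $\prod_a\|Y_a\|\leq M^{|\Lambda|}$. Minkowski's inequality yields
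\[
\langle\phi,\cN(\cN-1)\cdots(\cN-m+1)\phi\rangle
=\E\sum_{\mu_1,\dots,\mu_m}\|\partial_{\mu_1}\cdots\partial_{\mu_m}\phi\|_2^2\leq2^{|\Lambda|}M^{2|\Lambda|}\xi^m\ .
\]
Multiplying by $\xi^{-m}/m!$ and summing over $m\geq0$, we get
\[
\langle\phi,(1+\xi^{-1})^{\cN}\phi\rangle\leq\ee\,2^{|\Lambda|}M^{2|\Lambda|}\ .
\]
It remains to divide by $\|\phi\|^2\geq(\delta M)^{2|\Lambda|}$.
\end{proof}

\subsection{Construction of the Perturbation}\label{construction}

We set $\Psi_0:=w_0v(0)\,a_0^*a_0$ if $0$ is a vacancy, and $\Psi_0:=0$ otherwise. The only other non--zero terms will be $\Psi_{2\ell_k}$, for a rapidly increasing sequence $\ell_1<\ell_2<\cdots$. The term $\Psi_{2\ell_k}$ will be $\mathfrak{A}_{k+1}$--measurable and will act only on sites of level at most $k$. All choices below are made measurably.

\subsubsection{Reference States}

We fix a sequence of random, even, invertible density matrices $\sigma_j\in\mathcal{U}_{\Lambda_{r_j}}$ such that, for every homogeneous $\rho$,
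\begin{equation}\label{coding}
\fs(\rho)=\inf_j\ |\Lambda_{r_j}|^{-1}\rho[-\log\sigma_j]\ .
\end{equation}
The inequality $\leq$ holds for any sequence, by positivity of the relative entropy. For the converse, mix $\rho_\omega|_{\Lambda_r}$ with a small multiple of the tracial state. Then approximate the result in $L^1(\Omega)$ by simple functions from a fixed countable family, keeping a positive lower bound. Repeating terms if necessary, we may assume that $r_j\leq j$, and that $\sigma_j$ takes finitely many values, is $\mathfrak{A}_j$--measurable and depends only on the data in $\Lambda_j$.

\subsubsection{Ladders and Energy Windows}

Assume that the terms of levels less than $k$ have been defined. Put $\delta:=2^{-d-2}/k$ and choose an integer $Q$ with
\[
6D_0/Q\leq\delta/2\ ,\qquad p_kw_0/(100\,Q)\leq1/(2k)\ .
\]
For a length $\ell$, to be chosen last, let
\[
B:=\Lambda_\ell\ ,\qquad K:=p_kw_0|B|/100\ ,\qquad L:=K/Q\ .
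\]

Let $\mathfrak{S}_k$ be the set of diluted models $\varphi\in\mathcal{U}_{\Lambda_k}$ whose norm and Lipschitz constant are at most $k$. It is compact in the uniform norm, by the Arzel\`a--Ascoli theorem. Choose $\varphi_1,\dots,\varphi_{N_*}\in\mathfrak{S}_k$ such that every element of $\mathfrak{S}_k$ is within $L/|B|$ of one of them. This choice does not depend on $\ell$.

The \emph{register} consists of the sites of $B$ of level $k$, and the \emph{core} of those of level less than $k$. Let $\mathfrak{R}$ and $\mathfrak{K}$ be their Fock spaces. We use the Jordan--Wigner factorization in which the register comes first, then the core, then all other sites. Even observables of each of these three sets act on the corresponding factor only. Even observables supported off the register act trivially on $\mathfrak{R}$. Let $Kh$ be the sum of the on--site energies of the register. It is diagonal in the occupation basis $\{|e\rangle\}$.

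\begin{lemma}[Ladders]\label{ladder}\mbox{}\newline
There are integers $N_0\leq p_k|B|$ and $n\geq\ee^{|B|/D_k}$ such that, with probability tending to one as $\ell\to\infty$, the cube $B$ is \emph{good} in the following sense.
\begin{itemize}
\item[(i)] It contains at most $3p_k|B|$ sites of level at least $k$.
\item[(ii)] The register has $n$ configurations $|j\rangle$, all with $N_0$ particles, such that $|\langle j|h|j\rangle-y_j|<1/n$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) is the law of large numbers. For (ii) we use Lueker's theorem \cite{Lu}, in the form of \cite[Theorem 1]{dC}. It provides a universal constant $C_{\mathrm L}$ such that, if $n>3$ and $m\geq C_{\mathrm L}\log n$, then with probability at least $1-1/n$ every point of $[-1,1]$ is within $1/n$ of a subset sum of $m$ independent uniform variables in $[-1,1]$.

Take $m:=\lfloor p_k|B|/8\rfloor$, $n:=\lfloor\ee^{m/C_{\mathrm L}}\rfloor$ and $N_0:=2m$. With high probability the register has at least $2m$ sites with $v\neq0$ and at least $2m$ sites with $v=0$. Among the first $m$ sites with $v\neq0$, the positive energies add up to about $mw_0/4>K$, and similarly for the negative ones. Hence every point $Ky_j$ is within $w_0$ of a sum of some of these energies. The next $m$ sites reduce the error to $w_0/n<K/n$. Finally we occupy sites with $v=0$ until there are $N_0$ particles. The configurations are distinct because the $y_j$ are $2/n$ apart.
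\end{proof}

Let $\Theta^{(i)}$ be the interaction made of $\varphi_i$, the on--site energies of the vacancies of level less than $k$, and the terms $\Psi_{2\ell_j}$ with $j<k$. It has finite range, and its Hamiltonian $H^{(i)}$ in $B$ acts on $\mathfrak{K}$. Let $\fe_i$ be its energy density, and $\fn_k$ the density of particles on sites of level less than $k$. Put
\[
s_i(z):=\sup\{\fs(\rho):(\fe_i(\rho),\fn_k(\rho))=z\}\ ,\qquad z\in\mathbb{R}^2\ ,
\]
with $\sup\emptyset=-\infty$. A \emph{window} is a pair $\sw=(m,N)\in\mathbb{Z}^2$. Its \emph{position} is $z_\sw:=(mL,N)/|B|$, and its projection is
\[
P^{(i)}_\sw:=\one\big(mL\leq H^{(i)}<(m+1)L,\ N_{\mathrm{core}}=N\big)\ .
\]

\begin{lemma}[Size of the windows]\label{counting}\mbox{}\newline
With probability tending to one as $\ell\to\infty$, for all $i$ and $\sw$,
\begin{equation}\label{count}
|B|^{-1}\log\rank P^{(i)}_\sw\geq\inf\{s_i(z):|z-z_\sw|\leq1/k\}-3p_k\ .
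\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and a small $\eta>0$. Choose finitely many homogeneous states whose triples $(\fe_i,\fn_k,\fs)$ are $\eta/10$--dense among all such triples, and let $\rho$ be one of them. Tile a box of volume $(1-4\eta+o(1))|B|$ inside $B$ with translates of a fixed large cube. If this cube is large enough, the sum $H^\circ$ of the Hamiltonians of the tiles satisfies $\|H^{(i)}-H^\circ\|\leq D_k\eta|B|$.

On the core sites of each tile, choose a joint eigenbasis of the Hamiltonian and the particle number. The state $\rho_\omega$ induces a probability distribution on this basis. Its Shannon entropy is at least the von Neumann entropy of $\rho_\omega$ on the tile, minus $\log2$ for each site outside the core. By the ergodic theorem, the sums over the tiles of these entropies, of the mean energies and of the mean particle numbers are asymptotically deterministic.

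Apply Chebyshev's inequality to the product of these distributions. With probability tending to one, we obtain at least
\[
\exp\big((\fs(\rho)-2p_k\log2-D_k\eta)|B|\big)
\]
product basis vectors with energy within $D_k\eta|B|$ of $\fe_i(\rho)|B|$ and particle number within $\eta|B|/4$ of $(1-4\eta)\fn_k(\rho)|B|$.

Since $2p_k\leq1/4$, with high probability more than $2\eta|B|$ core sites lie outside the tiles. By occupying some of them, we can give all these vectors any prescribed particle number $N$ with
\[
\big|N/|B|-(1-4\eta)\fn_k(\rho)-\eta\big|\leq\eta/2\ .
\]
They are then orthonormal eigenvectors of $H^\circ$ in the $N$--particle sector. By Weyl's inequality, $H^{(i)}$ has at least as many eigenvalues in this sector within $D_k\eta|B|$ of $\fe_i(\rho)|B|$.

Let $\sw=(m,N)$ be a window for which the right--hand side of (\ref{count}) is finite, so that $0\leq N\leq|B|$. The point
\[
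z:=\Big(\frac{(m+1/2)L}{|B|}\,,\ \frac{N/|B|-\eta}{1-4\eta}\Big)
\]
is within $1/k$ of $z_\sw$. Choose $\rho$ in our finite family with triple within $\eta/5$ of $(z,s_i(z))$. If $D_k\eta$ is small compared with $L/|B|$ and $p_k$, the eigenvalues found above lie in the window and (\ref{count}) follows.
\end{proof}

\subsubsection{The Term of Level $k$}

Assume that $B$ is good. For $j\leq k$, tile $B$ up to a boundary layer with translates $y+\Lambda_{r_j}$. Let $\nu_j$ be the product of the density matrices $(\sigma_j)_y$ and of the tracial state on the remaining sites. Let $\nu$ be the marginal on $\mathfrak{K}$ of $k^{-1}\sum_{j\leq k}\nu_j$.

The \emph{neighbors} of a window $\sw=(m,N)$ are the windows $(m+qQ,N+N')$, where $q$ and $N'$ are integers with $|q|\leq300$ and $|N'|\leq3p_k|B|$. Let $\mathsf{r}^{(i)}_\sw$ be the smallest rank of $P^{(i)}_{\sw'}$ among the neighbors $\sw'$ of $\sw$. The non--thermal states of $B$ are described by the spectral projections
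\begin{equation}\label{Pi}
\Pi^{(i)}_\sw:=\one\Big(P^{(i)}_\sw\nu P^{(i)}_\sw>\ee^{4p_k|B|}/\mathsf{r}^{(i)}_\sw\Big)\ ,\qquad
\Pi_i:=\sum_\sw\Pi^{(i)}_\sw\ ,
\end{equation}
with $\Pi^{(i)}_\sw:=0$ if $\mathsf{r}^{(i)}_\sw=0$. Since $\Tr\nu=1$,
\begin{equation}\label{smallrank}
\rank\Pi^{(i)}_\sw\leq\ee^{-4p_k|B|}\,\mathsf{r}^{(i)}_\sw\ .
\end{equation}

Fix orthonormal bases of the ranges of all $\Pi^{(i)}_\sw$ and $P^{(i)}_\sw$. An index $I\in\mathcal{I}_i$ consists of a window $\sw$, a neighbor $\sw'$ with parameters $(q,N')$, a basis vector $\alpha$ for $\Pi^{(i)}_\sw$, and a basis vector $\gamma$ for $P^{(i)}_{\sw'}$. We set $q_I:=q$ and
\[
C_I:=\big(601\,\rank P^{(i)}_{\sw'}\big)^{-1/2}\,|\gamma\rangle\langle\alpha|\otimes\one(N_{\mathrm{register}}=N_0+N')\ .
\]
Then $\sum_{I\in\mathcal{I}_i}C_I^*C_I=\Pi_i$. The operators $E_\mu$ of (\ref{Emu}) conserve the total particle number, because the ladder states have $N_0$ particles. For fixed $i$, $q$ and register configuration $e$, the window $\sw'$ determines $\sw$. Hence (\ref{smallrank}) gives
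\begin{equation}\label{zeta}
\sum_\mu E_\mu E_\mu^*\leq2^{3p_k|B|}\ee^{-4p_k|B|}\leq\zeta:=\ee^{-p_k|B|}\ .
\end{equation}

Take for $(x_\mu)$ the Gaussian variables of level $k$ at the origin, and let
\[
\varepsilon:=\frac{w_{2\ell}}{K|B|}\ ,\qquad W:=K\varepsilon\sum_\mu x_\mu(E_\mu+E_\mu^*)\in\mathcal{U}_B\ .
\]
A site $x$ is a \emph{center} if $u_k(x)$ is the smallest value of $u_k$ in $x+\Lambda_{2\ell}$. The cubes $x+B$ around distinct centers are disjoint. The origin is a center with probability $|\Lambda_{2\ell}|^{-1}$, independently of $\mathfrak{A}_k$. We define
\[
\Psi_{2\ell}:=\one\big(0\text{ is a center},\ B\text{ is good},\ \|W\|\leq w_{2\ell}\big)\,W\ .
\]

The cutoff on $\|W\|$ is very rarely active. For self--adjoint matrices $S_\mu$ of size $\mathsf{d}$ one has \cite{Tr}
\[
\mathbb{P}\Big(\Big\|\sum_\mu x_\mu S_\mu\Big\|\geq t\Big)\leq2\mathsf{d}\,\exp\Big(-\frac{t^2}{2\|\sum_\mu S_\mu^2\|}\Big)\ .
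\]
Here $\|\sum_\mu S_\mu^2\|\leq4$. So, given all data other than the Gaussian variables of level $k$,
\begin{equation}\label{cutoff}
\mathbb{P}(\|W\|>w_{2\ell})\leq2^{|B|+1}\ee^{-|B|^2/8}\ .
\end{equation}

Finally we take $\ell=\ell_k>\max(k,\ell_{k-1})$ so large that the following conditions hold.
\begin{itemize}
\item[(a)] The event $\Omega_k\in\mathfrak{A}_k$ that $B$ is good and (\ref{count}) holds has probability at least $1-1/k$.
\item[(b)] For each $i$, the number of non--zero projections $P^{(i)}_\sw$, which is at most $D_k|B|$, is at most $\ee^{p_k|B|}/k$.
\item[(c)] For $\varphi\in\mathfrak{S}_k$, the translates of $\varphi$ and of $\Psi_{2\ell_j}$, $j<k$, whose cubes meet both $B$ and its complement have total norm at most $L$.
\item[(d)] The length $\ell_k$ is as large as required in the proof of Proposition \ref{occupation}, for the steps $k$ and $k-1$.
\end{itemize}
None of these choices depends on $\Phi$ or $\lambda$.

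\begin{remark}[Interior of $\mathcal{D}$]\label{interior}\mbox{}\newline
We also take $\ell_1$ so large that $\sum_{r\geq2\ell_1}w_r<pw_0/8$. Consider the state in which exactly the vacancies with $v>0$ are occupied, and the analogous state for $v<0$. They have the same particle density and the same $\Phi$--energy. Their $\Psi_0$--energies differ by $pw_0/4$, so their energy densities differ. Since $\fn$ is not constant, $\mathcal{D}$ has non--empty interior.
\end{remark}

\subsection{Time Spent out of Equilibrium}\label{sectocc}

Let $\Phi$ be a diluted model and $\Theta=\Phi+\Psi$. For all large $k$ its term $\varphi$ lies in $\mathfrak{S}_k$. Choose $i=i(k)$ with $\sup_\omega\|\varphi-\varphi_i\|\leq L/|B|$, and put
\[
F^0:=\one(0\text{ is a center},\ B\text{ is good})\,\Pi_i\ ,\qquad F_k:=|\Lambda_{2\ell}|\,F^0\ .
\]

\begin{proposition}[Decay of non--thermal cubes]\label{occupation}\mbox{}\newline
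If $\varphi\in\mathfrak{S}_k$, then (\ref{key}) holds for all homogeneous states, with $T_k:=\ell/(K\varepsilon^2)$.
\end{proposition}

\begin{proof}
Throughout the proof $k$ is fixed, and $o(1)$ refers to $\ell\to\infty$, uniformly in $\varphi\in\mathfrak{S}_k$. Let
\[
\mathsf{R}:=\lceil\ell^3(1+T_k)\rceil\ ,\qquad\Lambda:=\Lambda_{\mathsf{R}^2}\ ,\qquad M:=|\Lambda|/|B|\ .
\]
Because $\log(1/w_r)=o(r^d)$,
\begin{equation}\label{scales}
\varepsilon^{-1},\ T_k,\ |\Lambda|\leq\ee^{o(|B|)}\ ,\qquad\text{whereas}\qquad\zeta,\ n^{-1}\leq\ee^{-|B|/D_k}\ .
\end{equation}
This is the only use of that assumption. Let $F$ be the sum of $F^0_x$ over all $x$ with $x+\Lambda_{2\ell}\subset\Lambda$, so that $0\leq F\leq M$. Let $\bar F$ be the average of $\tau_t^\Lambda(F)$ over $[0,T_k]$. We take $\ell_{k+1}>\mathsf{R}^2$, so that $H_\Lambda$ contains no term $\Psi_{2\ell_j}$ with $j>k$.

\smallskip\noindent\emph{Step 1: resonance.}
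Fix all data except the Gaussian variables of level $k$. For the moment, drop the cutoff on $\|W\|$. Consider one center $x$ with $x+\Lambda_{2\ell}\subset\Lambda$ and a good cube, which we call $B$ again. For fixed Gaussian variables at the other centers, $H_\Lambda/K$ has the form (\ref{Emu}). Indeed, no other term acts on the register of $B$.

Let $\hat H:=L\lfloor H^{(i)}/L\rfloor$. By construction, $[C_I,\hat H]=-q_IKC_I$ for $I\in\mathcal{I}_i$. The difference $KH'-\hat H$ consists of terms commuting with all $C_I$ and of three operators of norm at most $L$. These are $H^{(i)}-\hat H$, the difference between the Hamiltonians of $\varphi$ and $\varphi_i$ in $B$, and the boundary terms of (c). As the column $(C_I)_{I\in\mathcal{I}_i}$ has norm at most one, the first part of (\ref{resonant}) holds with $\theta=6/Q$.

Since $\|h\|\leq300$, each eigenvalue of $h$ is within $1/2$ of one of the $601$ values of $q$. This gives the second part of (\ref{resonant}).

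\smallskip\noindent\emph{Step 2: finite volume.}
We claim that the Gaussian expectation of $\|\bar F\|$ is less than $\delta M$ for large $\ell$. Assume the contrary, and apply Lemma \ref{degree} to $H_\Lambda/K$ with $T=\ell/\varepsilon^2$. By (\ref{zeta}) and (\ref{scales}), $\log(1/\xi)\geq p_k|B|/3$ for large $\ell$. The exponential moment bound of that lemma then gives
\begin{equation}\label{moments}
\langle\cN\rangle_t\leq D_kM\ ,\qquad\langle\cN^2\rangle_t\leq D_kM^2\ ,\qquad t\in[0,T]\ .
\end{equation}

Now apply Lemma \ref{escape} to the same $\psi_t$, for each of the at most $M$ cubes. The second factor of the Hilbert--Schmidt space is included in $\mathcal{H}'$. We use the lemma for fixed values of the other Gaussian variables and then integrate over them. The degrees of the different cubes add up to $\cN$. Summing over the cubes and using (\ref{moments}), we find
\[
\frac{\Av\langle F\rangle}{M}\leq\frac{6D_0}{Q}+D_k\Big(\sqrt\varepsilon+\frac1\ell+\frac{\vartheta M}{\varepsilon^2}\Big)\leq\frac\delta2+o(1)\ .
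\]
The last inequality uses (\ref{scales}). This contradicts $\Av\langle F\rangle\geq\delta M/\sqrt2$ and proves the claim, uniformly in the fixed data.

By (\ref{cutoff}) and (\ref{scales}), the probability that the cutoff is active somewhere in $\Lambda$ is $o(1)$. For the true Hamiltonian we thus have
\begin{equation}\label{finitevol}
\E\|\bar F\|\leq(\delta+o(1))M\ .
\end{equation}

\smallskip\noindent\emph{Step 3: infinite volume.}
The terms of $H_\Lambda$ have diameter at most $4\ell$, and $\sum_r|\Lambda_r|^2\sup_\omega\|\Theta_r\|\leq D_k$. The Lieb--Robinson bound \cite{HK,BP2} therefore gives
\[
\|[\tau_t^\Lambda(Y),Y']\|\leq2\|Y\|\,\|Y'\|\,|\mathrm{supp}\,Y|\,\ee^{D_k|t|-\mathrm{dist}/(4\ell)}
\]
for even $Y,Y'$ whose supports are at distance $\mathrm{dist}$. By Duhamel's formula, for $x\in\Lambda':=\Lambda_{\mathsf{R}^2-\mathsf{R}}$ and $t\in[0,T_k]$,
\[
\|\tau_t(F^0_x)-\tau_t^\Lambda(F^0_x)\|\leq D_kT_k|\Lambda|\Big(|B|\,\ee^{D_kT_k-\mathsf{R}/(4\ell)}+\sum_{r\geq2\ell_{k+1}}|\Lambda_r|w_r\Big)\ .
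\]
This is at most $\delta/|B|$ if first $\ell$ and then $\ell_{k+1}$ are large enough. By homogeneity and (\ref{finitevol}),
\[
\frac{|\Lambda'|}{T_k}\int_0^{T_k}\rho_t[F^0]\,\dd t\leq\E\|\bar F\|+\delta M\leq(2\delta+o(1))M\ .
\]
Since $|\Lambda'|/|\Lambda|\to1$ and $|\Lambda_{2\ell}|\leq2^d|B|$, this proves (\ref{key}).
\end{proof}

\subsection{Maximality of the Entropy}\label{sectentropy}

From now on $k\to\infty$, and $B$, $L$, $i$ refer to step $k$. We write $\E_k$ for the expectation conditioned on the origin being a center of level $k$. A state may depend on the positions of the centers. The next lemma shows that this dependence disappears in the limit.

\begin{lemma}[Cubes are typical]\label{typical}\mbox{}\newline
Let $u$ be a bounded random variable and $r\in\mathbb{N}_0$. Let $y+\Lambda_r$, $y\in\mathcal{Y}$, be a tiling of $B$ up to a boundary layer. Then
\[
\lim_{k\to\infty}\E_k\Big[|\mathcal{Y}|^{-1}\sum_{y\in\mathcal{Y}}u(\omega_y)\Big]=\E u\ .
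\]
\end{lemma}

\begin{proof}
For $u':=\E[u|\mathfrak{A}_k]$ there is equality at each $k$, by independence. The cube $B$ contains at most one center. Hence, by translation invariance,
\[
\E_k\sum_{y\in\mathcal{Y}}|u-u'|(\omega_y)=|\Lambda_{2\ell}|\ \E\Big[|u-u'|\sum_{y\in\mathcal{Y}}\one(-y\text{ is a center})\Big]\leq|\Lambda_{2\ell}|\ \E|u-u'|\ .
\]
The ratio $|\Lambda_{2\ell}|/|\mathcal{Y}|$ is bounded, and $\E|u-u'|\to0$ by martingale convergence.
\end{proof}

\begin{lemma}[Sharp densities]\label{sharp}\mbox{}\newline
If $\rho$ is ergodic, then
\[
\lim_{r\to\infty}\rho\Big[\Big(\frac{H_{\Lambda_r}}{|\Lambda_r|}-\fe(\rho)\Big)^2+\Big(\frac{N_{\Lambda_r}}{|\Lambda_r|}-\fn(\rho)\Big)^2\Big]=0\ .
\]
\end{lemma}

\begin{proof}
This is the standard argument for asymptotically abelian systems. Let $0\leq A\leq1$ be an even local random observable, and let $\bar A_r$ be its average over translations in $\Lambda_r$. By the mean ergodic theorem, the limit $\rho'[Y]:=\lim_r\rho[\bar A_rY]$ exists for bounded local $Y$. It is translation invariant, and $\rho'[A]=\lim_r\rho[\bar A_r^2]$.

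Since $\|[\bar A_r,Y]\|\to0$, both $\rho'$ and $\rho-\rho'$ are positive. They are also even. The function $\omega\mapsto\rho'_\omega(\one)$ is shift invariant, hence constant. Thus $\rho'$ and $\rho-\rho'$ are multiples of homogeneous states, and extremality forces $\rho'=\rho[A]\rho$. So the variance of $\bar A_r$ tends to zero. We apply this, after an affine rescaling, to $a_0^*a_0$ and to the partial sums of $\sum_r\Theta_r$.
\end{proof}

\begin{proposition}[Equilibrium from the absence of non--thermal cubes]\label{entropy}\mbox{}\newline
An ergodic state with $\liminf_k\rho[F_k]=0$ is an equilibrium state of $\Theta=\Phi+\Psi$.
\end{proposition}

\begin{proof}
Let $z_0:=(\fe(\rho),\fn(\rho))$. If $z_0\in\partial\mathcal{D}$, a supporting line gives Definition \ref{equil} with $c=0$. So let $z_0$ be an interior point. The function
\[
s_*(z):=\sup\{\fs(\rho'):(\fe(\rho'),\fn(\rho'))=z\}
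\]
is concave. It is therefore continuous at $z_0$ and has a supporting plane there. Hence it suffices to prove that $\fs(\rho)\geq s_0$ whenever $0<s_0<s_*(z_0)$.

\smallskip\noindent\emph{Step 1: the relevant windows are large.}
The image of the convex set $\{\fs>s_0\}$ under $(\fe,\fn)$ contains a disc of some radius $4b>0$ around $z_0$. As $k\to\infty$, the affine maps $(\fe_i,\fn_k)$ converge uniformly to $(\fe,\fn)$. The image of $\{\fs>s_0\}$ under $(\fe_i,\fn_k)$ is convex, so for large $k$ it contains the disc of radius $3b$.

The positions of neighboring windows differ by at most $3p_k(w_0+1)$, which tends to zero. By (\ref{count}), on the event $\Omega_k$ and for large $k$,
\begin{equation}\label{large}
\mathsf{r}^{(i)}_\sw\geq\ee^{(s_0-3p_k)|B|}\qquad\text{whenever }|z_\sw-z_0|\leq b\ .
\end{equation}
Let $P$ be the sum of the projections $P^{(i)}_\sw$ over these windows.

\smallskip\noindent\emph{Step 2: the state lies in these windows.}
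If $B$ is good, $H^{(i)}$ and $N_{\mathrm{core}}$ differ from $H_B$ and $N_B$ by $o(|B|)$ in norm. In turn, $H_B/|B|$ and $N_B/|B|$ are uniformly close to the averages of the corresponding densities over a tiling by a large fixed cube $\Lambda_r$. The square is operator convex. So Lemmata \ref{typical} and \ref{sharp}, with $k\to\infty$ before $r\to\infty$, show that
\[
\E_k\Big[\one_{\Omega_k}\,\rho_\omega\Big(\Big(\frac{H^{(i)}}{|B|}-\fe(\rho)\Big)^2+\Big(\frac{N_{\mathrm{core}}}{|B|}-\fn(\rho)\Big)^2\Big)\Big]\longrightarrow0\ .
\]
Since $L/|B|\to0$, Chebyshev's inequality and (a) give
\begin{equation}\label{near}
\E_k[\one_{\Omega_k}\,\rho_\omega(P)]\longrightarrow1\ .
\end{equation}

\smallskip\noindent\emph{Step 3: the entropy bound.}
Fix $j$ and let $k\geq j$. Put $\hat\nu:=\sum_\sw P^{(i)}_\sw\nu P^{(i)}_\sw$. We use two elementary operator inequalities. A bipartite density matrix is at most its marginal on one factor times the dimension of the other factor. A positive matrix is at most its pinching times the number of blocks. Together with (b), they give on $\Omega_k$
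\[
\nu_j\leq k\,2^{3p_k|B|}\,\nu\leq\ee^{4p_k|B|}\,\hat\nu\ .
\]
The matrix $\hat\nu\leq1$ commutes with all $P^{(i)}_\sw$ and $\Pi^{(i)}_\sw$. By (\ref{Pi}) and (\ref{large}), as soon as $7p_k<s_0$,
\[
-\log\hat\nu\geq(s_0-7p_k)\,|B|\,(P-\Pi_i)\ .
\]
The logarithm is operator monotone, and $-\log\nu_j\geq0$ also outside $\Omega_k$. Therefore
\[
\frac{\E_k\,\rho_\omega(-\log\nu_j)}{|B|}\geq(s_0-7p_k)\big(\E_k[\one_{\Omega_k}\,\rho_\omega(P)]-\rho[F_k]\big)-4p_k\ .
\]
By Lemma \ref{typical}, the left--hand side converges to $|\Lambda_{r_j}|^{-1}\rho[-\log\sigma_j]$. By (\ref{near}), the right--hand side converges to $s_0$ along a subsequence. Taking the infimum over $j$ and using (\ref{coding}), we conclude that $\fs(\rho)\geq s_0$.
\end{proof}

\end{document}
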